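\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{setspace}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A Short Proof of the Efficiency of Quadratic Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a group that selects one of several alternatives by letting its privately informed members buy votes for or against each of them at a quadratic cost. Eguia, Immorlica, Lalley, Ligett, Weyl and Xefteris (2023) proved that, in large groups, every symmetric Bayes-Nash equilibrium of this mechanism selects the utilitarian optimum with probability close to one. How much analysis does that conclusion require? We derive it from the mean and the variance of the vote totals, by one short argument that covers any number of alternatives. The argument dispenses with symmetry and with one of the two original assumptions on the distribution of values. It also yields the exact rate of convergence.
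\end{abstract}

\newpage\onehalfspacing

\section{Introduction}

Consider a large group that has to settle on one of several alternatives, and whose members each know only their own values. Under the quadratic-transfers mechanism (QTM), every member buys positive or negative votes on each alternative and pays the others an amount proportional to the sum of the squares of her votes. Each alternative is then selected with probability proportional to the exponential of its vote total. Eguia, Immorlica, Lalley, Ligett, Weyl and Xefteris (2023) proved that, as the group grows, every symmetric Bayes-Nash equilibrium selects the alternative of highest mean value with probability tending to one.

Their theorem belongs to a literature on quadratic voting that first dealt with binary decisions (e.g.\ Goeree and Zhang 2017, Lalley and Weyl 2019). A third alternative brings a new difficulty, familiar from plurality elections (Palfrey 1989): voters who expect a race between two inferior alternatives may act so as to confirm that expectation. For QTM with complete information, Eguia et al.\ (2019) obtain asymptotic efficiency, and Monroe and Waggoner (2024) give welfare guarantees for finite groups.\footnote{The guarantees of Monroe and Waggoner approach the first best when there are two alternatives. With $m$ alternatives they secure a fraction $1/m$ of it.} With private information and multiple alternatives, the only proof we know is the original one. It uses the Berry-Esseen theorem to show that pivotalities vanish, deduces that all types come to agree about them, bounds the vote totals with Hoeffding's inequality, and ends with two inductions over the alternatives. In all, it passes through more than a dozen intermediate results.

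In this paper we prove the theorem with three short lemmas, using only the inequalities of Markov, Chebyshev and Cauchy-Schwarz. Three observations account for the savings. First, there is no need to know in advance that pivotalities vanish: measured in units of the largest pivotality, average votes concentrate whatever its size. Second, there is no need for types to agree: averaging the first order conditions gives an exact formula for the expected vote totals. Third, there is no need for induction: it is enough to examine the worst alternative that takes part in a race of non-negligible pivotality.

Several ingredients come from earlier work. The first order conditions and the bound on one agent's influence (Step 1 below) are those of Eguia et al.\ (2023, Step 1 and Lemma 2). They also sign the vote totals of the best and the worst alternative (Corollary 6), show by a longer route that the largest pivotality is much greater than the reciprocal of the group size (Corollary 7), and compare pivotalities by exchanging a trailing alternative for the best one (Step 6). Taking limits of rescaled pivot probabilities is a standard device in the study of large elections (Palfrey 1989, Myerson and Weber 1993). In particular, our Lemma~\ref{lem:order} is the counterpart for QTM of the \emph{ordering condition} that Myerson and Weber build into their definition of a voting equilibrium. We prove every fact about QTM that we use.

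\section{Model Assumptions and Main Result}

The model is that of Eguia et al.\ (2023). There are $n$ agents and a set $[m]:=\{1,\dots,m\}$ of $m\geq2$ alternatives. Agent $i$ privately observes her type $U^i=(U^i_j)_{j\in[m]}$, and the types are independent draws from a commonly known distribution $F$ on $[0,1]^m$. A cost parameter $c>0$ is given. We hold $m$, $F$ and $c$ fixed as $n$ varies.

Agent $i$ submits a vote vector
\[
A^i=\alpha^i(U^i,Z_i)\in\mathcal{A}:=[-c^{-1/2},c^{-1/2}]^m ,
\]
where $\alpha^i$ is a Borel function. The variables $Z_i$, which allow for mixed strategies, are uniform on $[0,1]$ and independent of each other and of the types. The vote total and the selection probability of alternative $j$ are the random variables
\[
V_j:=\sum_{i=1}^n A^i_j \qquad\text{and}\qquad Q_j:=\frac{e^{V_j}}{\sum_k e^{V_k}},
\]
and the payoff of agent $i$ is
\[
W^i:=\sum_k Q_kU^i_k-c\|A^i\|^2+\frac{c}{n-1}\sum_{i'\neq i}\|A^{i'}\|^2 .
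\]
Here $\|\cdot\|$ is the Euclidean norm, and the last term, which agent $i$ cannot affect, is omitted if $n=1$. A strategy profile is a \emph{Bayes-Nash equilibrium} if, almost surely, each agent's vote vector maximizes her expected payoff given her type and the others' strategies.

We need a single assumption on $F$.

\begin{assumption}\label{ass:means}
The means $\mu_j:=\int u_j\,dF(u)$ are distinct.
\end{assumption}

Number the alternatives so that $\mu_1>\dots>\mu_m$. By the law of large numbers, alternative $1$ then maximizes the total value $S_j:=\sum_i U^i_j$ with probability tending to one.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:means}, there are numbers $\beta_n\downarrow0$ such that, for every $n\geq1$, every Bayes-Nash equilibrium with $n$ agents satisfies
\[
P\{Q_1\leq1-\beta_n\}\leq\beta_n .
\]
\end{theorem}

This contains Theorem 1 of Eguia et al.\ (2023). That theorem draws the same conclusion for symmetric equilibria, under the further assumption that the support of $F$ meets each coordinate axis away from the origin.\footnote{They also show that a symmetric equilibrium exists for every $n$ (their Proposition 1). Our proof makes no use of this fact.}

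The idea of the proof is as follows. The weight that agents attach to the race between alternatives $j$ and $k$ is $E(Q_jQ_k)$. Call a race \emph{serious} if its weight is comparable to the largest one. Let $\ell$ be the worst alternative involved in a serious race, and let $k$ be an opponent of $\ell$ in such a race. On average, agents prefer each serious opponent of $\ell$ to $\ell$, so on net they vote against $\ell$. On average they prefer nothing to alternative $1$, so $1$ finishes far ahead of $\ell$. But no alternative other than $k$ can finish far ahead of $\ell$, because its race with $k$ would then dwarf the race between $\ell$ and $k$. Hence $k=1$, and all the remaining alternatives trail it at least as badly as $\ell$ does.

\section{Proof of Theorem \ref{thm:main}}

The proof has four steps. We bound individual votes (Step 1), estimate the means and variances of the vote totals (Step 2), compare races in the limit (Step 3), and identify the winner (Step 4). The three lemmas are proved in the Appendix.

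\medskip\noindent\textbf{Terminology and Notation.}\newline
``Equilibrium'' means Bayes-Nash equilibrium. The pairs $(U^i,A^i)$ are independent across agents, though they need not be identically distributed. We write $E_i$ for expectation conditional on $(U^i,A^i)$. Given an equilibrium, set
\[
p_{jk}:=E(Q_jQ_k),\qquad p:=\max_{j\neq k}p_{jk}\in(0,1],\qquad X_j:=\frac{V_j}{np}.
\]
For $j\neq k$ we call $p_{jk}$ the \emph{pivotality} of the race between $j$ and $k$. Throughout, $C:=me^{8/\sqrt c}/(2c)$.

\medskip\noindent\textbf{Step 1. First order conditions.}\newline
An agent equates the marginal cost of each vote to its marginal benefit. Acting alone, she can change the selection probabilities by no more than a bounded factor, so this benefit is at most a constant times $p$.

\begin{lemma}\label{lem:foc}
In every equilibrium, for all $i$ and $j$, almost surely
\begin{equation}\label{eq:foc}
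2cA^i_j=\sum_{k\neq j}(U^i_j-U^i_k)\,E_i(Q_jQ_k)
\qquad\text{and}\qquad |A^i_j|\leq Cp .
\end{equation}
\end{lemma}

\medskip\noindent\textbf{Step 2. Moments of the vote totals.}\newline
Lemma~\ref{lem:foc} shows that $np$ is the natural scale for the vote totals. The next lemma says that this scale is large, and that the rescaled totals $X_j$ are nearly deterministic.

\begin{lemma}\label{lem:moments}
In every equilibrium, for all $j$,
\begin{gather}
np\,e^{4Cnp}\geq n/m^2, \label{eq:scale}\\
\var(X_j)\leq C^2/n, \label{eq:var}\\
\Big|\,2c\,EX_j-\sum_{k\neq j}(\mu_j-\mu_k)\frac{p_{jk}}{p}\Big|\leq\frac{m}{\sqrt{np}} . \label{eq:mean}
\end{gather}
\end{lemma}

\medskip\noindent\textbf{Step 3. Comparing races in the limit.}\newline
Take any sequence of equilibria whose population sizes $n$ tend to infinity. By \eqref{eq:scale}, $np\to\infty$. After passing to a subsequence, we may assume that the limits
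\begin{equation}\label{eq:w}
w_{jk}:=\lim\frac{p_{jk}}{p}\in[0,1]\qquad(j\neq k)
\end{equation}
exist. They satisfy $w_{jk}=w_{kj}$, and the largest of them equals $1$. By \eqref{eq:mean},
\begin{equation}\label{eq:x}
EX_j\longrightarrow x_j:=\frac1{2c}\sum_{k\neq j}(\mu_j-\mu_k)\,w_{jk}.
\end{equation}
For fixed $\varepsilon>0$, let $B_\varepsilon$ be the event that $|X_j-x_j|>\varepsilon$ for some $j$. Chebyshev's inequality, together with \eqref{eq:var}, \eqref{eq:x} and $np\to\infty$, gives
\begin{equation}\label{eq:bad}
P(B_\varepsilon)=O(1/n)=o(p).
\end{equation}
This event is therefore negligible even in comparison with $p$, and we can rank races by looking at the numbers $x_j$ alone.

\begin{lemma}\label{lem:order}
Along the subsequence, if $x_j>x_\ell$, then $EQ_\ell\to0$, and $p_{k\ell}=o(p)$ for every $k\neq j$.
\end{lemma}

\medskip\noindent\textbf{Step 4. Alternative $1$ wins.}

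\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $s_n$ be the supremum of $E(1-Q_1)$ over all equilibria with $n$ agents (with $\sup\emptyset:=0$). It is enough to show that $s_n\to0$. Indeed, in that case $\beta_n:=1/n+\sup_{n'\geq n}\sqrt{s_{n'}}$ decreases to $0$, and Markov's inequality gives $P\{1-Q_1\geq\beta_n\}\leq s_n/\beta_n\leq\beta_n$.

If $s_n\not\to0$, there is a sequence of equilibria with $n\to\infty$ along which $E(1-Q_1)$ is bounded away from zero. Pass to a subsequence as in Step 3. Let $\ell$ be the largest index such that $w_{k\ell}>0$ for some $k\neq\ell$, and fix such a $k$. By the maximality of $\ell$, we have $w_{\ell j}=0$ for all $j>\ell$, and so $k<\ell$. Since the means are strictly decreasing, \eqref{eq:x} yields
\begin{equation}\label{eq:signs}
x_\ell<0\leq x_1 .
\end{equation}
Since $w_{k\ell}>0$, the second assertion of Lemma~\ref{lem:order} forces
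\begin{equation}\label{eq:trail}
x_j\leq x_\ell\qquad\text{for all } j\neq k .
\end{equation}
Together, \eqref{eq:signs} and \eqref{eq:trail} show that $k=1$ and that $x_j<x_1$ for all $j\geq2$. By the first assertion of Lemma~\ref{lem:order}, $E(1-Q_1)=\sum_{j\geq2}EQ_j\to0$, a contradiction.
\end{proof}

\section{Discussion}

We have derived the efficiency of QTM from two moments of the vote totals. The original proof needs its support assumption in order to bound the variance of the votes from below, as the Berry-Esseen theorem requires. Ours needs only an upper bound on that variance. Symmetry is unnecessary because the estimates of Step 2 simply add up over independent agents.

The limits in Step 3 carry more information than Theorem~\ref{thm:main} uses. They turn out to be uniquely determined: every inferior alternative is in a serious race with alternative $1$, and all of them trail it by the same margin to first order. This gives the rate of convergence.

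\begin{proposition}\label{prop:rate}
Under Assumption~\ref{ass:means}, along every sequence of equilibria with $n\to\infty$, and for every $j\geq2$,
\[
\frac{n}{\log n}\,EQ_j\longrightarrow\frac{2c}{m(\mu_1-\mu_j)} .
\]
\end{proposition}

The proof is in the Appendix. Since $p\leq\sum_{j\geq2}EQ_j$, Proposition~\ref{prop:rate} and Lemma~\ref{lem:foc} imply that each agent pays $O((\log n)^2/n^2)$. Thus even the sum of all payments tends to zero.

These results share the main limitations of the original theorem. They rest on independent private values and quasilinear preferences, and they keep the number of alternatives and the gaps between the means fixed as the group grows. Note also that \eqref{eq:signs} uses the strict ranking of the inferior alternatives, so the proof does not cover ties among them.

\newpage

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
For $a\in\mathcal{A}$, let $Q^i_k(a)$ be the value that $Q_k$ takes when $A^i$ is replaced by $a$. It depends only on $a$ and on the other agents' votes, which are independent of $(U^i,A^i)$. Hence agent $i$, with type $u$, maximizes
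\[
f(a):=\sum_k u_k\,EQ^i_k(a)-c\|a\|^2 .
\]
Every maximizer is interior. This is clear if $u=0$. If $u\neq0$, then $f(0)>0$, whereas on the boundary of $\mathcal{A}$ we have $c\|a\|^2\geq1$ and so $f(a)\leq0$.

The derivatives $\partial Q^i_k/\partial a_j=Q^i_k\,(\mathbf 1_{\{j=k\}}-Q^i_j)$ are bounded, so we may differentiate under the expectation. Using $\sum_kQ^i_k=1$, we find that a maximizer satisfies
\[
2ca_j=\sum_{k\neq j}(u_j-u_k)\,r^i_{jk}(a),
\qquad\text{where } r^i_{jk}(a):=E\big(Q^i_j(a)Q^i_k(a)\big).
\]
By independence, $r^i_{jk}(A^i)=E_i(Q_jQ_k)$. This proves the identity in \eqref{eq:foc}.

Replacing $A^i$ by $a$ moves each vote total by at most $2/\sqrt c$, so $Q^i_k(a)\leq e^{4/\sqrt c}Q_k$ for every $k$. Therefore $r^i_{jk}(a)\leq e^{8/\sqrt c}p$ for all $a\in\mathcal{A}$ and $j\neq k$. As $|u_j-u_k|\leq1$, the bound in \eqref{eq:foc} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
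By Lemma~\ref{lem:foc}, every $V_j$ is a sum of $n$ independent terms bounded in absolute value by $Cp$. Hence $\var(V_j)\leq nC^2p^2$, which is \eqref{eq:var}. Also $|V_j|\leq Cnp$ for all $j$, so every $Q_j$ is at least $e^{-2Cnp}/m$. It follows that $p\geq e^{-4Cnp}/m^2$, which is \eqref{eq:scale}.

Next, take expectations in the identity \eqref{eq:foc}, moving the factor $U^i_j-U^i_k$ inside $E_i$, and sum over $i$. Recalling that $S_j=\sum_iU^i_j$, we get
\[
2c\,EV_j=\sum_{k\neq j}E\big((S_j-S_k)Q_jQ_k\big)
=\sum_{k\neq j}\Big(n(\mu_j-\mu_k)\,p_{jk}+\cov(S_j-S_k,\,Q_jQ_k)\Big).
\]
Here $\var(S_j-S_k)\leq n$ and $\var(Q_jQ_k)\leq E(Q_jQ_k)\leq p$. By the Cauchy-Schwarz inequality, each covariance is at most $\sqrt{np}$ in absolute value. Dividing by $np$ gives \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $\varepsilon:=(x_j-x_\ell)/3$. Outside $B_\varepsilon$ we have $V_j-V_\ell\geq\varepsilon np$, so
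\[
Q_\ell\leq e^{-\varepsilon np}\,Q_j+\mathbf 1_{B_\varepsilon}.
\]
Taking expectations gives $EQ_\ell\to0$, by \eqref{eq:bad} and $np\to\infty$. If $k\neq j$, then $p_{kj}\leq p$, and multiplying by $Q_k$ before taking expectations gives
\[
p_{k\ell}\leq e^{-\varepsilon np}\,p+P(B_\varepsilon)=o(p). \qedhere
\]
\end{proof}

The remaining proof is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
The claimed limit is the same for all subsequences, so we may assume that the limits \eqref{eq:w} exist. The derivation of \eqref{eq:signs} and \eqref{eq:trail} applies to any such sequence, and shows that $x_j<0\leq x_1$ for all $j\geq2$. Lemma~\ref{lem:order} then gives $p_{hj}=o(p)$ for all $h,j\geq2$, including $h=j$. Since $EQ_j=\sum_hp_{hj}$, this and \eqref{eq:x} imply that, for $j\geq2$,
\begin{equation}\label{eq:star}
EQ_j=(w_{1j}+o(1))\,p
\qquad\text{and}\qquad
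w_{1j}=\frac{-2c\,x_j}{\mu_1-\mu_j}>0 .
\end{equation}
If $x_h>x_j$ for some $h,j\geq2$, Lemma~\ref{lem:order} would give $w_{1j}=0$. Hence $x_2=\dots=x_m$. Moreover, $\sum_jx_j=0$ by \eqref{eq:x} and the symmetry of $w$. Writing $g:=x_1-x_2>0$, we conclude that $x_j=-g/m$ for all $j\geq2$. In view of \eqref{eq:star}, it remains to show that $(\log n)/(np)\to g$.

Fix $\varepsilon\in(0,g/2)$. Outside $B_\varepsilon$, alternative $1$ has the largest vote total, so $1/m\leq Q_1\leq1$. As $Q_2=Q_1e^{V_2-V_1}$, it follows from \eqref{eq:bad} that
\[
\frac{1-o(1)}{m}\,e^{-(g+2\varepsilon)np}\leq EQ_2\leq e^{-(g-2\varepsilon)np}+o(p).
\]
Substitute $EQ_2=(w_{12}+o(1))p$, absorb the term $o(p)$, take logarithms, and divide by $np\to\infty$. Since $\varepsilon$ can be arbitrarily small, we obtain $\log(1/p)/(np)\to g$. Therefore
\[
\frac{\log n}{np}=\frac{\log(1/p)}{np}+\frac{\log(np)}{np}\longrightarrow g. \qedhere
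\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{E19} Eguia, Jon X., Nicole Immorlica, Katrina Ligett, E. Glen Weyl, and Dimitrios Xefteris. ``Quadratic voting with multiple alternatives.'' Working paper (2019).

\bibitem{E23} Eguia, Jon X., Nicole Immorlica, Steven P. Lalley, Katrina Ligett, Glen Weyl, and Dimitrios Xefteris. ``Efficiency in collective decision-making via quadratic transfers.'' arXiv:2301.06206 (2023).

\bibitem{GZ} Goeree, Jacob K., and Jingjing Zhang. ``One man, one bid.'' \textit{Games and Economic Behavior} 101 (2017): 151--171.

\bibitem{LW} Lalley, Steven P., and E. Glen Weyl. ``Nash equilibria for quadratic voting.'' arXiv:1409.0264 (2019).

\bibitem{MoW} Monroe, Mary, and Bo Waggoner. ``Public projects with preferences and predictions.'' arXiv:2403.01042 (2024).

\bibitem{MyW} Myerson, Roger B., and Robert J. Weber. ``A theory of voting equilibria.'' \textit{American Political Science Review} 87.1 (1993): 102--114.

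\bibitem{P} Palfrey, Thomas R. ``A mathematical proof of Duverger's law.'' In P. Ordeshook (ed.), \textit{Models of Strategic Choice in Politics}. University of Michigan Press (1989): 69--91.

\end{thebibliography}
\end{document}
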